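\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{dfn*}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\VI}{\mathrm{VI}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}

\title{The number of clusters in Bayes estimates of the partition in the Dirichlet Process Gaussian Mixture Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
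\maketitle

\begin{abstract}
For data from a mixture with $k$ components, the posterior number of clusters in a Dirichlet process mixture need not concentrate at $k$. In practice one reports a single partition that minimises a posterior expected loss, and simulations suggest that this step may remove the inconsistency. We study this question for the Gaussian model with known covariance, an arbitrary prior on the concentration parameter, and three standard losses. The variation of information estimate has a bounded number of clusters, all of size proportional to the sample size $n$, and it approaches the minimisers of an explicit functional. It is consistent for $k$ when the means are well separated and satisfy a geometric condition, which always holds on the line. Separation alone is not enough: for means at the vertices of any sufficiently large regular pentagon it overestimates $k$. The mean partition is consistent for $k\geq2$ without any separation, provided that each component is somewhere the most probable one. The Binder estimate has of order $n$ clusters for every mixture with $k\geq3$.
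\end{abstract}

\section{Introduction}
\subsection{Motivation and new contributions}

One reason for clustering with a Dirichlet process mixture is that the number of clusters is left to the data. \citet{mh13,mh14} showed that, for a fixed concentration parameter, the posterior distribution of this number is inconsistent when the data come from a finite mixture. \citet{asc26} describes the posterior partition in that situation: it has $k$ large clusters, together with logarithmically many others that hold a vanishing share of the observations. Consistency has been recovered by a prior on the concentration parameter, for certain kernels with bounded support \citep{alrz}, and by post-processing the mixing measure with the help of its contraction rate \citep{ghn}.

These results do not describe what is usually reported, which is one partition summarising the posterior. \citet{raj} began the asymptotic study of such summaries with the maximum a posteriori (MAP) partition. For input with a density and bounded support, he proved that the number of MAP clusters stays bounded and that the clusters approach the maximisers of a population functional. Bounded support excludes data from the Gaussian mixtures that the model is meant for.

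The summaries in most common use minimise the posterior expectation of Binder's loss \citep{binder} or of the variation of information \citep{meila,wg}. A third is the mean partition of \citet{ha}. In the simulations of \citet{wg}, the variation of information finds the true number of clusters while Binder's loss finds too many. The experiments of \citet{chaumeny} also suggest that a suitable summary can correct the overestimation. Recent applications still justify the choice of loss by such simulations \citep{alamichel}, and we know of no theorem on the number of clusters in any of these three estimates.

We prove the following for data from a Gaussian mixture with $k$ components.
\begin{enumerate}
\item The posterior partition can be coupled with the partition drawn by an oracle who knows the true parameters, so that \emph{every} observation, including the most extreme one, is treated differently with probability at most $n^{-c}$.
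\item All clusters of the variation of information estimate have size proportional to $n$, and the estimate approaches the minimisers of a population functional. The number of clusters is eventually $1$ if $k=1$ and less than $3^{k-1}$ otherwise. In particular $k$ is not overestimated when $k\leq2$.
\item This estimate is consistent for $k$ when the means are far apart and their Delaunay graph equals their Gabriel graph, for instance when they are collinear. It is inconsistent for every sufficiently large regular pentagon.
\item The mean partition is consistent for $k\geq2$ whenever each component is the most probable one somewhere, however strongly the components overlap.
\item For $k\geq3$ the Binder estimate always leaves a positive fraction of the observations as singletons.
\end{enumerate}
Thus the same posterior gives exactly $k$ clusters, boundedly many, or of order $n$, according to the loss.

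\subsection{Organisation of the article}
Section~\ref{sec:main} defines the estimates and states the results, and Section~\ref{sec:ex} applies them to examples. Section~\ref{sec:detail} proves the limit theorem for the variation of information. Section~\ref{sec:disc} lists limitations and open problems. The remaining proofs are in Supplement A.

\section{Main results}\label{sec:main}
\subsection{The Model}

The statistician uses the model
\[
\alpha\sim\varpi,\qquad G\mid\alpha\sim\DP(\alpha,G_0),\qquad
\vartheta_i\mid G\overset{\text{iid}}{\sim}G,\qquad X_i\mid\vartheta_i\sim\cN(\vartheta_i,\Sigma).
\]
Here $G_0$ is a nondegenerate Gaussian law on $\R^d$, and $\varpi$ is any probability measure on $(0,\infty)$, possibly a point mass. The ties among $\vartheta_1,\dots,\vartheta_n$ define a random partition $\cZ$ of $[n]=\{1,\dots,n\}$. We write $\Pi$ for the prior, and $\P_n$, $\E_n$ for probability and expectation given $X_1,\dots,X_n$.

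The data are in fact i.i.d.\ from $P=\sum_{j=1}^k\pi_j\cN(\mu_j,\Sigma)$, with positive weights and distinct means. After a linear change of variables we assume $\Sigma=I$. With $\varphi$ the standard normal density, put
\[
f_j=\pi_j\varphi(\cdot-\mu_j),\qquad f=\sum_jf_j,\qquad p_j=f_j/f,\qquad p=(p_1,\dots,p_k).
\]
Let $(X,Z)$ be an observation with its true label, so that $Z$ has conditional law $p(X)$. We write \emph{whp} for `with probability tending to one as $n\to\infty$, under sampling from $P$'. The letters $c,C$ denote positive constants that may change from line to line.

\begin{dfn*}
Let $\ell(x)=x\ln x$. For a partition $\cJ$ of $[n]$ consider three losses.
\begin{itemize}
\item The \emph{variation of information} is
\[
\VI(\cJ,\cZ)=\frac1n\Big(\sum_{J\in\cJ}\ell(|J|)+\sum_{B\in\cZ}\ell(|B|)-2\sum_{J,B}\ell(|J\cap B|)\Big).
\]
\item \emph{Binder's loss} is the number of pairs placed together by exactly one of $\cJ$ and $\cZ$.
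\item The \emph{partition distance} $\dist(\cJ,\cZ)$ is the least number of indices whose deletion makes the two partitions equal. Equivalently, it is $n$ minus the largest total overlap in a matching of clusters with clusters.
\end{itemize}
The \emph{VI estimate} $\hat\cJ^{\VI}_n$, the \emph{Binder estimate} $\hat\cJ^{\mathrm B}_n$ and the \emph{mean partition} $\hat\cJ^{\mathrm M}_n$ are any minimisers of the posterior expectation of $\VI$, of Binder's loss and of $\dist^2$, respectively.
\end{dfn*}

\begin{dfn*}
Given the data, draw independent labels $Y_i\sim p(X_i)$. The partition $\cY$ of $[n]$ by equal labels is the \emph{oracle partition}.
\end{dfn*}

\begin{dfn*}
Let $\cA$ be a finite partition of $\R^d$ into Borel cells of positive measure. It \emph{induces} the partition $\cJ_n^{\cA}$ of $[n]$ that groups observations lying in the same cell. With $\cA(X)$ the cell containing $X$ and $H$ the Shannon entropy, let
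\[
\Lambda(\cA)=H\big(Z\mid\cA(X)\big)+H\big(\cA(X)\mid Z\big).
\]
We denote the set of minimisers of $\Lambda$ by $\bM$.
\end{dfn*}

The functional $\Lambda$ plays the part that $\Delta$ plays for the MAP partition in \citet{raj}. Up to a constant it is an instance of the deterministic information bottleneck of \citet{ss}.

\subsection{Results}

A single outlier can change the number of clusters in an estimate. It is therefore not enough to know that the posterior treats most observations correctly, and our first result controls all of them.

\begin{prop}\label{prop:oracle}
There is $\kappa\in(0,1)$ such that whp the following holds. Given the data, the posterior partition $\cZ$, the oracle partition $\cY$ and a random set $D\subseteq[n]$ can be constructed together so that $\cZ$ and $\cY$ agree on $[n]\setminus D$ and
\[
\max_{i\leq n}\P_n(i\in D)\leq n^{-\kappa}.
\]
\end{prop}
\begin{proof}See Supplement A.\end{proof}

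\begin{thm}\label{thm:vi}
The set $\bM$ is not empty. Its members have one cell if $k=1$ and fewer than $3^{k-1}$ cells if $k\geq2$. There is $\gamma>0$ such that whp every cluster of $\hat\cJ_n^{\VI}$ has at least $\gamma n$ elements. Moreover
\[
\inf\Big\{\tfrac1n\dist\big(\hat\cJ_n^{\VI},\cJ_n^{\cA}\big):\ \cA\in\bM,\ |\cA|=|\hat\cJ_n^{\VI}|\Big\}\to0
\]
in probability, where $\inf\emptyset=\infty$. In particular, whp $|\hat\cJ_n^{\VI}|$ is the number of cells of a minimiser of $\Lambda$.
\end{thm}
\begin{proof}See Section~\ref{sec:detail}.\end{proof}

One might expect this number to be $k$ as soon as the components are far apart. It turns out to depend on how they are arranged.

\begin{dfn*}
Let $\nu_1,\dots,\nu_k$ be distinct points. Two of them form a \emph{Gabriel pair} \citep{gs} if the closed ball having them as ends of a diameter contains none of the others. The points are \emph{unobstructed} if any two whose closed Voronoi cells intersect form a Gabriel pair.
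\end{dfn*}

Collinear points are unobstructed. So is any set in which all triangles are acute, such as a regular simplex.

\begin{thm}\label{thm:sep}
Fix $k\geq2$, the weights, and distinct points $\nu_1,\dots,\nu_k$, and let $\mu_j=t\nu_j$. There is $t_0$ such that the following hold for each $t\geq t_0$.
\begin{enumerate}
\item[(a)] Whp $|\hat\cJ_n^{\VI}|\geq k$.
\item[(b)] If the $\nu_j$ are unobstructed, then whp $|\hat\cJ_n^{\VI}|=k$.
\item[(c)] If the $\nu_j$ are the vertices of a regular pentagon in $\R^2$ and the weights are equal, then whp $|\hat\cJ_n^{\VI}|>k=5$.
\end{enumerate}
\end{thm}
\begin{proof}See Supplement A.\end{proof}

The mean partition needs neither separation nor a condition of this kind. Let $\cA^*$ be the Bayes classifier, with cells $A_j^*=\{x:p_j(x)>p_l(x)\text{ for all }l\neq j\}$.

\begin{thm}\label{thm:mean}
Let $k\geq2$ and assume that no $A_j^*$ is empty. Then whp $|\hat\cJ_n^{\mathrm M}|=k$, and $\dist(\hat\cJ_n^{\mathrm M},\cJ_n^{\cA^*})/n\to0$ in probability.
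\end{thm}
\begin{proof}See Supplement A.\end{proof}

The assumption holds if the weights are equal, since then $\mu_j\in A_j^*$. It also holds if every mean is a vertex of the convex hull of the means, and hence always when $k=2$.

\citet{fi} noted that Binder's loss tends to isolate uncertain observations. Proposition~\ref{prop:oracle} turns this into a general inconsistency result.

\begin{thm}\label{thm:binder}
If $k\geq3$, then $\beta=P(\max_jp_j<1/2)$ is positive. For each $\beta'<\beta$, whp $\hat\cJ_n^{\mathrm B}$ has at least $\beta'n$ singleton clusters.
\end{thm}
\begin{proof}See Supplement A.\end{proof}

\section{Examples}\label{sec:ex}

\subsection{One normal component}
Let $P=\cN(0,1)$. \citet{mh13} showed, in the standard normal model with $\alpha=1$, that the posterior probability of one cluster tends to zero. Nevertheless the VI estimate is whp a single cluster, by Theorem~\ref{thm:vi}. So is the Binder estimate, because by Proposition~\ref{prop:oracle} every pair is clustered together with posterior probability above $1/2$.

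\subsection{Mixture of two normals}
Let $P=\frac12\cN(-a,1)+\frac12\cN(a,1)$. The mean partition has two clusters whp for every $a>0$, and the VI estimate has at most two.

We have $\Lambda(\{\R\})=\ln2$. Splitting at the origin gives twice the binary entropy of $\P(\cN(0,1)>a)$, which is less than $\ln2$ for $a\geq1.23$. For such $a$ the VI estimate is consistent.

Some separation is necessary. The symmetric variable $T=p_2(X)-p_1(X)=\tanh(aX)$ is sub-Gaussian with variance proxy $s^2=a^2(1+a^2)$, so $\E(T\mid X\in A)^2\leq2s^2\ln(1/P(A))$. Bounding relative entropy by the $\chi^2$ divergence gives $I(Z;\cA(X))\leq2s^2H(\cA(X))$ for the mutual information. Hence
\[
\Lambda(\cA)-\Lambda(\{\R\})=H(\cA(X))-2I(Z;\cA(X))\geq(1-4s^2)H(\cA(X)).
\]
For $a\leq0.45$ the VI estimate is therefore whp a single cluster.

\subsection{Means on a line and on a pentagon}
Take five components with equal weights and means far apart. If the means are collinear, the mean partition and the VI estimate both have five clusters whp, while the Binder estimate has of order $n$.

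If the means form a regular pentagon with circumradius $t$, the VI estimate has at least six clusters. The reason can be seen at the centre, where all five labels are equally likely. A separate cell there has mass about $e^{-t^2/2}$, and so costs about $t^2/2$ per unit of mass. Giving those points to one of the five main cells costs about $0.538\,t^2$, because that cell contains almost nothing from the two opposite components.

\section{Detailed presentation of Theorem~\ref{thm:vi}}\label{sec:detail}

\subsection{The population problem}
For $v\in[0,\infty)^k$ write $\bar v=\sum_jv_j$ and
\[
\Gamma(v)=2\sum_j\ell(v_j)-\ell(\bar v).
\]
For a Borel set $A$ let $v(A)=(\int_Af_j)_{j\leq k}$. Then $\Lambda(\cA)=-H(Z)-\sum_{A\in\cA}\Gamma(v(A))$. Let $\Gamma^*<\infty$ be the supremum of $\sum_{A\in\cA}\Gamma(v(A))$ over finite partitions.

At a point with positive coordinates, the second derivative of $\Gamma$ in the direction $h$ is $2\sum h_j^2/v_j-(\sum h_j)^2/\bar v\geq\sum h_j^2/v_j$. So $\Gamma$ is strictly convex. Define the \emph{score}
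\begin{equation}\label{eq:score}
s_v(x)=\sum_jp_j(x)\ln\frac{v_j^2}{\bar v}=\langle\nabla\Gamma(v),p(x)\rangle-1 .
\end{equation}
The next lemma is a linearisation argument familiar from minimum impurity partitions \citep{burshtein}.

\begin{lem}\label{lem:score}
Let $g_1,\dots,g_m\geq0$ be Borel functions with sum $1$, none vanishing almost everywhere, and let $v^a=(\int g_af_j)_{j\leq k}$. Suppose that $\sum_a\Gamma(v^a)\geq\Gamma^*$. Then for almost every $x$ a single index $a$ maximises $s_{v^a}(x)$. The resulting sets $A_1,\dots,A_m$ form a member of $\bM$, and $g_a=\mathbf 1_{A_a}$ almost everywhere.
\end{lem}
\begin{proof}
Define the $A_a$ by breaking ties in favour of the smallest index. By convexity,
\[
\Gamma^*\geq\sum_a\Gamma(v(A_a))\geq\sum_a\Gamma(v^a)+\int\Big(\max_as_{v^a}-\sum_ag_as_{v^a}\Big)f\geq\Gamma^*.
\]
Equality holds throughout, so strict convexity gives $v(A_a)=v^a$. Thus every $A_a$ has positive measure, and the $m$ scores are distinct functions. They are real analytic, so ties occur on a null set. Since the integral vanishes, $g_a=\mathbf 1_{A_a}$ almost everywhere.
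\end{proof}

In particular, each member of $\bM$ assigns almost every point to its cell of highest score.

\begin{lem}\label{lem:tv}
Let $\cA\in\bM$, and let $q_A$ be the law of $Z$ given $X\in A$. For distinct cells $A,B$, the total variation distance between $q_A$ and $q_B$ is at least $1/2$. Consequently $|\cA|=1$ if $k=1$, and $|\cA|<3^{k-1}$ if $k\geq2$.
\end{lem}
\begin{proof}
Condition on $X\in A\cup B$ and let $U$ indicate the cell. Merging $A$ and $B$ changes $\Lambda$ by $P(A\cup B)\big(2I(U;Z)-H(U)\big)$. If the total variation distance is $\tau$, then $q_A$ and $q_B$ share a common part of mass $1-\tau$. We may generate $Z$ by tossing a coin $E$, independent of $U$, that selects this common part with probability $1-\tau$. Then $I(U;Z)\leq I(U;Z,E)\leq\tau H(U)$; compare \citet{lin}. Optimality forces $\tau\geq1/2$, which also settles the case $k=1$.

For $k\geq2$ let $S$ be the open probability simplex. The sets $q_A+\frac12S$ are disjoint, since a common point would give $\tau<1/2$. They lie in $\frac32S$ and stay away from its boundary, because all coordinates of $q_A$ are positive. Comparing volumes gives $|\cA|<3^{k-1}$.
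\end{proof}

\subsection{The size of the clusters}
The VI estimate maximises $\sum_{J\in\cJ}W(J)$, where
\[
W(J)=2\,\E_n\sum_{B\in\cZ}\ell(|J\cap B|)-\ell(|J|).
\]
Note that $W(J)\leq\ell(|J|)$. Put $u(J)=\sum_{i\in J}p(X_i)$.

\begin{lem}\label{lem:W}
Whp, $|W(J)-\Gamma(u(J))|\leq2k+2|J|n^{-\kappa}(1+\ln n)$ for all $J\subseteq[n]$.
\end{lem}
\begin{proof}
Use the coupling of Proposition~\ref{prop:oracle}. Deleting one index lowers $\sum_B\ell(|J\cap B|)$ by an amount in $[0,1+\ln n]$. So replacing $\cZ$ by $\cY$ changes this sum by at most $|J\cap D|(1+\ln n)$.

The count $N_j=|\{i\in J:Y_i=j\}|$ is a sum of independent Bernoulli variables with mean $u_j=u_j(J)$. Jensen's inequality and the bound $\ell(x)\leq x\ln u_j+x(x-u_j)/u_j$ give $0\leq\E_n\ell(N_j)-\ell(u_j)\leq\mathrm{Var}_n(N_j)/u_j\leq1$.
\end{proof}

\begin{lem}\label{lem:size}
There is $\gamma>0$ such that whp every cluster of $\hat\cJ_n^{\VI}$ has at least $\gamma n$ elements.
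\end{lem}
\begin{proof}
Let $K$ be a largest cluster. Comparison with the one-cluster partition gives
\[
n\ln|K|\geq\sum_{J\in\hat\cJ_n^{\VI}}W(J)\geq W([n])\geq n\ln n-2n\ln k-o(n),
\]
so $|K|\geq n/(2k^2)$. Some fixed ball contains whp all but $n/(4k^2)$ of the observations, and each $p_j$ is bounded below on it. Hence $u_j(K)\geq3bn$ for all $j$ and some constant $b>0$.

Let $B(i)$ be the cluster of $\cZ$ containing $i$. If $i\notin D$, then $|K\cap B(i)|$ is at least $\min_j|\{i'\in K:Y_{i'}=j\}|-|D|$. By the inequalities of Chebyshev and Markov,
\[
\P_n\big(|K\cap B(i)|\geq bn\big)\geq1-Cn^{-\kappa}\qquad\text{for every }i\leq n.
\]

Now merge another cluster $J$ into $K$. For integers $x,y\geq0$ we have $\ell(x+y)-\ell(x)\geq y\ln\max(x,1)$. Also $\ell(|K|+|J|)-\ell(|K|)\leq|J|(1+\ln n)$. Therefore
\[
W(K\cup J)-W(K)-W(J)\geq|J|\big(2\ln(bn)-o(1)-1-\ln n-\ln|J|\big),
\]
with $o(1)$ independent of $J$. The left side is not positive, so $|J|\geq b^2n/3$ for large $n$.
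\end{proof}

\subsection{Convergence of the VI estimates}
\begin{proof}[Proof of Theorem~\ref{thm:vi}]
It suffices to show that every subsequence has a further subsequence along which the stated infimum tends to zero almost surely. Choose one along which the conclusions of Lemmas~\ref{lem:W} and~\ref{lem:size} eventually hold, almost surely. Fix partitions $\cA_1,\cA_2,\dots$ whose values approach $\Gamma^*$. Fix an outcome for which, in addition, the empirical measure converges weakly to $P$ and the law of large numbers holds for $p\mathbf 1_A$ for each cell $A$ of these partitions.

By compactness we may assume that $\hat\cJ_n^{\VI}=\{J_1,\dots,J_m\}$ with $m\leq1/\gamma$ fixed, and that $u(J_a)/n\to v^a$, where $\bar v^a\geq\gamma$. For any $h_1,\dots,h_m\in\R^k$,
\[
\sum_a\langle h_a,v^a\rangle\leq\lim\frac1n\sum_i\max_a\langle h_a,p(X_i)\rangle=\E\max_a\langle h_a,p(X)\rangle .
\]
The right side is the support function of the set of arrays $(\int g_af_j)_{a,j}$ with $g_a\geq0$ and $\sum_ag_a=1$. This set is convex, and it is compact by weak-$*$ compactness. So $(v^a)$ belongs to it.

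We have $\Gamma(u(J))=n\Gamma(u(J)/n)+|J|\ln n$, and the last terms sum to $n\ln n$ for every partition. Comparing the estimate with the partitions induced by $\cA_1,\cA_2,\dots$ and using Lemma~\ref{lem:W}, we get $\sum_a\Gamma(v^a)\geq\Gamma^*$. Lemma~\ref{lem:score} now gives $\cA=\{A_1,\dots,A_m\}\in\bM$ with $v(A_a)=v^a$. Moreover
\[
\frac1n\sum_a\sum_{i\in J_a}\Big(\max_{a'}s_{v^{a'}}(X_i)-s_{v^a}(X_i)\Big)\to\int f\max_as_{v^a}-\sum_a\int_{A_a}fs_{v^a}=0 .
\]
The gap between the two highest scores is continuous and almost everywhere positive. Hence all but $o(n)$ of the indices $i\in J_a$ have $X_i\in A_a$. Lemma~\ref{lem:tv} completes the proof.
\end{proof}

\section{Discussion}\label{sec:disc}
The results assume a Gaussian kernel whose covariance is known and correct. The prior enters only through Proposition~\ref{prop:oracle}, so Theorems~\ref{thm:vi}--\ref{thm:binder} apply to any other prior on $G$ for which that coupling can be established. Unknown covariances and misspecified kernels are not covered. We also treat exact minimisers of the expected loss, and not the lower bound for the expected variation of information that is sometimes minimised in its place.

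Theorem~\ref{thm:sep} does not classify all arrangements of the means. We do not know a necessary and sufficient condition for consistency at large separation, nor whether collinear means can give more than $k$ clusters at moderate separation. The proof shows that any extra cells have mass at most $e^{-ct^2}$. The failure for the pentagon is thus a statement about very large samples, which is consistent with the good performance of the VI estimate in simulations.

Finally, for $k=2$ the constant $\beta$ of Theorem~\ref{thm:binder} is zero. The number of clusters in the Binder estimate then depends on finer properties of the posterior, and it remains open.

\newpage
\renewcommand{\thesection}{A}
\setcounter{equation}{0}
\begin{center}
{\Large\textbf{Supplement A}}\\ Proofs
\end{center}

\section*{Proof of Proposition~\ref{prop:oracle}}
We compare prior masses near the truth, as \citet{rm} did for overfitted finite mixtures. That the posterior has $k$ dominant clusters was shown by \citet{asc26}. We give an independent argument, because we need bounds that hold for each observation and for every $\varpi$.

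Let $f_G=\int\varphi(\cdot-\theta)G(d\theta)$, $L(G)=\prod_if_G(X_i)/f(X_i)$ and $G_*=\sum_j\pi_j\delta_{\mu_j}$. Let $\alpha_0\geq0$ be the infimum of the support of $\varpi$, and put $N=kd+k-1+\alpha_0$.

\medskip\noindent\textbf{Step 1: the denominator.} We show that for every $\eta>0$, whp
\begin{equation}\label{eq:den}
\int L\,d\Pi\geq n^{-N/2-\eta}.
\end{equation}
By stick-breaking \citep{seth}, $G=\sum_{j\leq k}w_j\delta_{\theta_j}+wG'$. Given $\alpha$, the measure $G'$ is a $\DP(\alpha,G_0)$ independent of the other variables. Its weights decay exponentially and its $h$-th atom has squared norm $O(\ln h)$, so $\int e^{\norm\theta^2}dG'<\infty$ almost surely.

Put $\delta=n^{-1/2}$ and let $K$ be the event that
\[
\norm{\theta_j-\mu_j}\leq\delta\ \ (j\leq k),\quad|w_j-\pi_j|\leq\delta\ \ (j<k),\quad w\leq\delta,\quad\int e^{\norm\theta^2}dG'\leq C_1 .
\]
The $k$-th stick is $\mathrm{Beta}(1,\alpha)$, so it exceeds $1-\delta$ with probability $\delta^\alpha$. Integrating over $\alpha\leq\alpha_0+\eta$ gives $\Pi(K)\geq c\delta^{N+\eta}$, if $C_1$ is large enough.

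On $K$ we have $f_G\geq c\varphi(\cdot-\theta_j)$ for each $j$. The identity $\int\varphi(\cdot-a)^2/\varphi(\cdot-b)=e^{\norm{a-b}^2}$ and Minkowski's inequality give $\int(f-f_G)^2/f_G\leq C\delta^2$. Let $Q$ be the law of the sample when $G\sim\Pi(\cdot\mid K)$. By convexity the relative entropy of $P^n$ with respect to $Q$ is at most $C$. Hence $\E(\ln dP^n/dQ)_+\leq C+1$, and whp $dQ/dP^n\geq1/\ln n$. Since $\int L\,d\Pi\geq\Pi(K)\,dQ/dP^n$, this proves \eqref{eq:den}.

\medskip\noindent\textbf{Step 2: tests.} Let $\Psi$ be a finite family consisting of
\[
\rho(\theta)=\prod_{j\leq k}\big(1-e^{-\norm{\theta-\mu_j}^2/(4k)}\big)
\]
and of trigonometric polynomials whose values and gradients at $\mu_1,\dots,\mu_k$ span $\R^{k(d+1)}$. The function $\rho$ is a constant plus a linear combination of Gaussian densities with variances at least $2$. So each $\psi\in\Psi$ equals $\varphi*b_\psi$ for a bounded $b_\psi$, and $\int b_\psi f_G=\int\psi\,dG$.

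Put $\eps=M\sqrt{\ln n/n}$ and
\[
\cE=\Big\{G:\Big|\int\psi\,d(G-G_*)\Big|\leq\eps\text{ for all }\psi\in\Psi\Big\}.
\]
Let $T_n$ be the event that the sample mean of each $b_\psi$ is within $\eps/2$ of $\int b_\psi f$. It holds whp. By Hoeffding's inequality, for $M$ large,
\begin{equation}\label{eq:test}
\E\Big[\mathbf 1_{T_n}\int_{\cE^c}L\,d\Pi\Big]\leq n^{-N/2-1}.
\end{equation}

Write $\tau(\theta)=\theta\mathbf 1\{\norm\theta\leq1\}$ and $m(F)=\int\min(1,\norm\theta^2)\,dF$, and define
\[
E_s=\Big\{F:m(F)\leq s,\ \Big\|\int\tau\,dF\Big\|\leq s\Big\}.
\]
Let $U_j$ be the Voronoi cell of $\mu_j$. Let $F_j$ be the normalised restriction of $G$ to $U_j$, translated by $-\mu_j$. On $U_j$ we have $\rho(\theta)\geq c\min(1,\norm{\theta-\mu_j}^2)$ and
\[
\psi(\theta)=\psi(\mu_j)+\langle\nabla\psi(\mu_j),\tau(\theta-\mu_j)\rangle+O(\rho(\theta)).
\]
Since $\int\rho\,dG_*=0$, it follows that with $s=C\eps$ every $G\in\cE$ satisfies
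\begin{equation}\label{eq:local}
|G(U_j)-\pi_j|\leq s\quad\text{and}\quad F_j\in E_s\qquad(j\leq k).
\end{equation}

\medskip\noindent\textbf{Step 3: prior estimates.} Given $\alpha$, the $F_j$ are independent Dirichlet processes with concentrations $\alpha G_0(U_j)$. They are independent of the Dirichlet vector $(G(U_j))_j$. Let $F\sim\DP(a,Q)$ be one of them, so that $Q$ has a bounded density and Gaussian tails. The constants in this step are uniform for $\alpha$ in a bounded set.

Write $F$ as a normalised gamma process. Its total mass is independent of $F$ and is at most $1$ with probability at least $c$. Markov's inequality for the Laplace functional gives, for all $x>0$,
\begin{equation}\label{eq:b1}
\Pi(m(F)\leq x)\leq C\exp\Big(-a\int\ln\Big(1+\frac{\min(1,\norm\theta^2)}x\Big)dQ\Big)\leq Cx^a .
\end{equation}
We also use the size-biased form of stick-breaking. For $g\geq0$, with expectations under the prior,
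\begin{equation}\label{eq:sb}
\E\sum_\theta F\{\theta\}\,g(F\{\theta\},\theta,F)=a\int_0^1\!\!\int\E\,g\big(1-u,\theta,(1-u)\delta_\theta+uF\big)\,Q(d\theta)\,u^{a-1}du .
\end{equation}

Let $B_x$ be the ball of radius $\sqrt{2x}$ about the origin. If $m(F)\leq x\leq1/4$, then $F(B_x)\geq1/2$. So \eqref{eq:sb} and \eqref{eq:b1} improve the bound to
\begin{equation}\label{eq:b2}
\Pi(m(F)\leq x)\leq2aQ(B_x)\int_0^1\Pi(u\,m(F)\leq x)\,u^{a-1}du\leq Cx^{a+d/2}\ln(1/x).
\end{equation}

Apply the same argument to $E_s$. Given $u$ and $F$ on the right of \eqref{eq:sb}, the constraint on $\int\tau\,dF$ confines $\theta\in B_s$ to a ball of radius $s/(1-u)$. Thus
\[
\Pi(E_s)\leq Ca\int_0^1\min\Big(\sqrt s,\frac s{1-u}\Big)^d\,\Pi(u\,m(F)\leq s)\,u^{a-1}du .
\]
We split this integral into three ranges.
\begin{itemize}
\item By \eqref{eq:b1}, the range $u\leq\sqrt s$ contributes at most $Cs^{a+d}\ln(1/s)$.
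\item By \eqref{eq:b2}, the range $\sqrt s<u\leq1/2$ contributes at most $Cs^{a+d+d/4}\ln(1/s)$.
\item For $u>1/2$ the first factor is at most $s^{d/2+1/4}(1-u)^{-1/2}$. By \eqref{eq:b2} this range contributes at most $Cs^{a+d+1/4}\ln(1/s)$.
\end{itemize}
Call $F$ \emph{split} if it has no atom in $B_s$ of weight at least $1-\sqrt s$. For split $F$ the first range is absent. Therefore
\begin{equation}\label{eq:b3}
\Pi(E_s)\leq Cs^{a+d}\ln n,\qquad\Pi(E_s,\ F\text{ split})\leq Cs^{a+d+1/4}\ln n .
\end{equation}

Put $R=\sqrt{\ln n}/10$, and call $F$ \emph{spread} if $F(\norm\theta>R)>n^{-2}$. In that case $\sum_{\norm\theta>R}\min(1,n^2F\{\theta\})\geq1$. If $F\in E_s$, then an atom with $\norm\theta>R$ has weight at most $s$, and removing it and renormalising gives a member of $E_{2s}$. So \eqref{eq:sb} gives
\begin{equation}\label{eq:b4}
\Pi(E_s,\ F\text{ spread})\leq C\,Q(\norm\theta>R)\,\Pi(E_{2s})\int_0^s\min(1/w,n^2)\,dw\leq s^{a+d}n^{-c}.
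\end{equation}
The exponent $c$ here depends only on the tails of $Q$.

Call $G$ \emph{good} if $G\in\cE$ and no $F_j$ is split or spread. The first condition in \eqref{eq:local} has probability at most $Cs^{k-1}$. Multiplying this by the bounds \eqref{eq:b3} and \eqref{eq:b4}, we find $c_1>0$ such that, for each fixed $A$ and all large $n$,
\[
\Pi(G\in\cE,\ G\text{ not good},\ \alpha\leq A)\leq n^{-N/2-c_1}.
\]

It remains to treat large $\alpha$. Take a ball $O$ at distance at least $1$ from all the means, and let $h=G_0(O)$. On $\cE$ we have $G(O)\leq x:=C\eps$. Write $G(O)=\xi/(\xi+\xi')$ with independent gamma variables of shapes $\alpha h$ and $\alpha(1-h)$. Then
\[
\Pi(G(O)\leq x\mid\alpha)\leq\E\exp\Big(-\frac{(1-x)\xi-x\xi'}{2x}\Big)\leq\big(2(2x)^h\big)^\alpha .
\]
For a large fixed $A$ this is at most $n^{-N/2-1}$, for all $\alpha>A$ and all large $n$.

Since $\E L(G)=1$ for every $G$, these bounds, \eqref{eq:test}, Markov's inequality and \eqref{eq:den} with small $\eta$ show that whp
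\begin{equation}\label{eq:good}
\P_n(G\text{ not good})\leq n^{-c}.
\end{equation}

\medskip\noindent\textbf{Step 4: individual observations.} Whp each $X_i$ is within $\sqrt{3\ln n}$ of some mean. Then $f(X_i)\geq cn^{-3/2}$ and $\norm{X_i-\mu_j}\leq\sqrt{3\ln n}+C$ for all $i,j$.

A good $G$ has atoms $\theta_j=\mu_j+O(\sqrt\eps)$ with weights $\pi_j+O(\sqrt\eps)$. Uniformly in $i$,
\[
G\{\theta_j\}\varphi(X_i-\theta_j)=f_j(X_i)\big(1+O(\sqrt{\eps\ln n})\big).
\]
The other atoms have total mass $O(\sqrt\eps)$. Recall that $\varphi(x-\theta)\leq\varphi(x-\mu)e^{\norm{x-\mu}\norm{\theta-\mu}}$. So those within $R$ of a mean contribute at most $n^{-1/4+\sqrt3/10+o(1)}f(X_i)$ to $f_G(X_i)$. The rest have mass at most $n^{-2}$ and contribute at most $Cn^{-1/2}f(X_i)$. Consequently, for good $G$ and all $i,j$,
\[
\P_n(\vartheta_i=\theta_j\mid G)=\frac{G\{\theta_j\}\varphi(X_i-\theta_j)}{f_G(X_i)}\geq(1-n^{-1/20})\,p_j(X_i).
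\]

Given $G$ and the data, the $\vartheta_i$ are independent. Draw $G$ from the posterior and, independently, the oracle labels and $n$ coins with success probability $1-n^{-1/20}$. If $G$ is good and the $i$-th coin succeeds, set $\vartheta_i=\theta_{Y_i}$. Otherwise put $i$ in $D$, and draw $\vartheta_i$ from the residual law that makes its conditional distribution correct. Together with \eqref{eq:good}, this proves the proposition.\qed

\section*{Proof of Theorem~\ref{thm:sep}}
By Theorem~\ref{thm:vi} it suffices to count the cells of an arbitrary $\cA\in\bM$. In this proof $t\to\infty$, constants depend only on the weights and the $\nu_j$, and inclusions hold up to null sets.

\medskip\noindent\textbf{Part (a).} The Voronoi partition misclassifies with probability at most $e^{-ct^2}$. By Fano's inequality, $\Lambda(\cA)\leq e^{-ct^2}$. The bound on $H(\cA(X)\mid Z)$ gives, for each $j$, a cell $A_j$ with $\P(X\in A_j\mid Z=j)\geq1-e^{-ct^2}$. The bound on $H(Z\mid\cA(X))$ shows that these cells are distinct. This proves (a).

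\medskip\noindent\textbf{Estimates for the main cells.} Write $v_{ij}=v_j(A_i)$, and let $s_i$ be the score \eqref{eq:score} of $A_i$. The set $A_i$ fills a fixed fraction of the unit ball around $\mu_i$. Hence
\begin{equation}\label{eq:si}
e^{-Ct^2}\leq v_{ij}\leq e^{-ct^2}\quad(i\neq j),\qquad s_i=2\sum_{j\neq i}p_j\ln v_{ij}+O(1).
\end{equation}
Any further cell $S$ has score at most $\ln P(S)\leq-ct^2$. By Lemma~\ref{lem:score} there is therefore a constant $\eta>0$ with
\begin{equation}\label{eq:core}
\{p_i\geq1-\eta\}\subseteq A_i .
\end{equation}

Suppose that $\nu_i,\nu_j$ form a Gabriel pair, and let $e$ be the unit vector from $\mu_j$ towards $\mu_i$. Consider the points $\frac12(\mu_i+\mu_j)+ue+y$, where $y\perp e$, $\norm y\leq1$ and $C_2\leq tu\leq C_2+1$. For a large constant $C_2$ they satisfy $p_i\geq1-\eta$. Integrating $f_j$ over them gives
\begin{equation}\label{eq:gab}
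v_{ij}\geq\frac ct\,e^{-\norm{\mu_i-\mu_j}^2/8}.
\end{equation}

Suppose instead that the Voronoi cells of $\nu_i$ and $\nu_j$ are disjoint. The function $\norm{y-\nu_i}^2+\norm{y-\nu_j}^2-2\min_l\norm{y-\nu_l}^2$ is then positive everywhere. It is a maximum of finitely many affine functions, so its infimum is positive. Taking $y=x/t$ gives
\begin{equation}\label{eq:far}
p_i(x)p_j(x)\leq e^{-ct^2}\qquad\text{for all }x.
\end{equation}

\medskip\noindent\textbf{Part (b).} Every pair is covered by \eqref{eq:gab} or by \eqref{eq:far}. With \eqref{eq:si} this yields
\[
\sum_ip_is_i\geq-\frac14\sum_{i,j}p_ip_j\norm{\mu_i-\mu_j}^2-2(1-\norm p^2)\ln t-C .
\]
Let $\bar\mu(x)=\sum_jp_j(x)\mu_j$. We have
\[
\frac12\sum_{i,j}p_ip_j\norm{\mu_i-\mu_j}^2=\sum_jp_j\norm{x-\mu_j}^2-\norm{x-\bar\mu}^2,
\]
and $-\frac12\sum_jp_j\norm{x-\mu_j}^2=\ln f(x)+O(1)$, because $\ln f_j=\ln f+\ln p_j$.

Suppose that there is a further cell $S$. At its points, $\ln P(S)\geq\max_is_i\geq\sum_ip_is_i$. Therefore
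\[
f(x)\leq C\,P(S)\,t^{2(1-\norm{p(x)}^2)}e^{-\norm{x-\bar\mu(x)}^2/2}\qquad(x\in S).
\]
Integrate over $S$, divide by $P(S)$ and use \eqref{eq:core}:
\begin{equation}\label{eq:int}
1\leq C\int_{\{\max_jp_j<1-\eta\}}t^{2(1-\norm{p(x)}^2)}e^{-\norm{x-\bar\mu(x)}^2/2}\,dx .
\end{equation}
We show that this integral tends to zero, which is a contradiction for large $t$.

Split the domain according to the set $I=\{j:p_j(x)\geq1/t\}$, which has at least two elements. Fix $I$, and let $V$ be the span of the differences $\nu_i-\nu_j$ with $i,j\in I$. Two facts hold on the corresponding part of the domain.
\begin{itemize}
\item The indices outside $I$ have weights below $1/t$. So the projection of $\bar\mu(x)$ on $V^\perp$ is within $O(1)$ of a fixed point, and integrating the Gaussian factor over $V^\perp$ gives $O(1)$.
\item For $i,j\in I$, the function $\ln(p_i/p_j)$ is affine with gradient $t(\nu_i-\nu_j)$, and it is at most $\ln t$ in absolute value. So the projection of $x$ on $V$ lies in a set of diameter $O(\ln t/t)$.
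\end{itemize}
If $\dim V\geq2$, then, since $\norm p^2\geq1/k$, the contribution is at most $Ct^{2-2/k}(\ln t/t)^2\to0$.

If $\dim V=1$, then $I=\{i,j\}$. Indeed, the outer two of three collinear points have disjoint Voronoi cells, and \eqref{eq:far} would apply to them. Now $y=\ln(p_i/p_j)$ is bounded, because $\max_lp_l<1-\eta$. Also $2(1-\norm p^2)=1-\tanh^2(y/2)+O(1/t)$. Using $y$ as the coordinate on $V$ produces a factor $O(1/t)$, so the contribution is at most
\[
C\int_{|y|\leq C}t^{-\tanh^2(y/2)}\,dy\to0 .
\]
This contradicts \eqref{eq:int} and proves (b).

\medskip\noindent\textbf{Part (c).} Let the $\nu_j$ be unit vectors, and let $\delta=\sin(\pi/5)$ be half the side of the pentagon. Suppose that $A_1,\dots,A_5$ are the only cells. We first show that $A_i$ lies within distance $1$ of the Voronoi sector of $\mu_i$.

By \eqref{eq:core}, $A_j$ contains the disc of radius $t\delta-1$ around $\mu_j$. Hence $\ln v_{ij}\leq-t^2\delta^2/2+O(t)$ whenever $i\neq j$. Take $\norm x\geq1$, and let $\mu_j$ and $\mu_l$ be its nearest and second nearest means. They are adjacent, so they form a Gabriel pair. We have $p_l(x)\leq1/2$, and the other three probabilities are at most $e^{-t/2}$. By \eqref{eq:si} and \eqref{eq:gab},
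\[
s_j(x)\geq-t^2\delta^2/2-O(\ln t),\qquad s_i(x)\leq-t^2\delta^2+O(t)\quad(i\neq j,l).
\]
So $x\in A_j\cup A_l$. If $x\in A_l$, then $p_l(x)\geq\eta/2$ by \eqref{eq:core}, which places $x$ within $O(1/t)$ of the sector of $\mu_l$. Points with $\norm x<1$ are within distance $1$ of every sector. The claim follows.

The sector of $\mu_i$ is at distance $t\delta$ from the two adjacent means and at distance $t$ from the other two. Hence $\ln v_{ij}\leq-t^2/2+O(t)$ for non-adjacent $i,j$. On the disc $S$ of radius $t^{-2}$ about the origin, $p_j=1/5+O(1/t)$. So for every $i$,
\[
s_i\leq-\frac{2\delta^2+2}5\,t^2+O(t)\leq-0.53\,t^2\qquad\text{on }S.
\]
On the other hand, $\ln P(S)=-t^2/2+O(\ln t)$ and $\Gamma(v(S))\geq P(S)(\ln P(S)-2\ln5)$.

Make $S$ a sixth cell. By the convexity of $\Gamma$ and \eqref{eq:score}, the sum $\sum_A\Gamma(v(A))$ increases by at least
\[
\Gamma(v(S))-\int_S(\max_is_i+1)f\geq P(S)\big(0.03\,t^2-O(\ln t)\big)>0 .
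\]
This contradicts $\cA\in\bM$.\qed

\section*{Proof of Theorem~\ref{thm:mean}}
We work with the coupling of Proposition~\ref{prop:oracle}, and all $o(n)$ bounds hold in probability. Let $e^*=1-\E\max_jp_j(X)$, which is positive because $k\geq2$. Write $\hat\cJ=\hat\cJ_n^{\mathrm M}$.

The distance between $\cJ_n^{\cA^*}$ and $\cZ$ is at most $|\{i:X_i\notin A^*_{Y_i}\}|+|D|$. Its posterior root mean square is thus at most $ne^*+o(n)$. By optimality and the triangle inequality,
\[
\E_n\dist(\hat\cJ,\cY)\leq ne^*+o(n).
\]
For each $j$, summing variances over the clusters gives
\[
\E_n\max_{J\in\hat\cJ}\big||\{i\in J:Y_i=j\}|-u_j(J)\big|\leq\sqrt n .
\]
So there are disjoint sets $J_1,\dots,J_k$, each a cluster of $\hat\cJ$ or empty, with
\[
\sum_j\sum_{i\in J_j}p_j(X_i)\geq\sum_i\max_jp_j(X_i)-o(n).
\]
The two largest coordinates of $p(X)$ are almost surely different. Hence $J_j$ differs from $\{i:X_i\in A_j^*\}$ by $o(n)$ indices. This proves the convergence, and shows that whp there are at least $k$ clusters.

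Suppose that some index $i$ lies outside $J_1\cup\dots\cup J_k$. Choose $j$ with $p_j(X_i)\geq1/k$, and let $\cJ'$ be obtained by moving $i$ to $J_j$. Let $B_l$ be the cluster of $\cZ$ containing $\{i'\notin D:Y_{i'}=l\}$.

With posterior probability $1-o(1)$, we have $|J_h\cap B_l|=n\,v_l(A_h^*)+o(n)$ for all $h,l\leq k$, and all other overlaps sum to $o(n)$. Also $v_h(A_h^*)>v_l(A_h^*)$ for $l\neq h$. On this event, therefore, every optimal matching with $\cZ$ pairs the $h$-th cluster with $B_h$, both for $\hat\cJ$ and for $\cJ'$. Both distances are then $ne^*+o(n)$.

If moreover $i\notin D$, then $i\in B_{Y_i}$. The move lowers the distance by one when $Y_i=j$, and leaves it unchanged otherwise. In all remaining cases it changes the squared distance by at most $2n$. Uniformly in $i$, we obtain
\[
\E_n\dist(\cJ',\cZ)^2-\E_n\dist(\hat\cJ,\cZ)^2\leq-2ne^*/k+o(n)<0 .
\]
This contradicts the optimality of $\hat\cJ$, so whp there is no further cluster.\qed

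\section*{Proof of Theorem~\ref{thm:binder}}
No component is the most probable one on all of $\R^d$. By connectedness there is a point at which the two largest coordinates of $p$ are equal. A third coordinate is positive there, so $\max_jp_j<1/2$ at that point and on a neighbourhood of it. Thus $\beta>0$.

Let $r_{ii'}$ be the posterior probability that $i$ and $i'$ share a cluster. Up to a constant, the expected Binder loss of $\cJ$ is the sum of $1-2r_{ii'}$ over the pairs that $\cJ$ places together. By Proposition~\ref{prop:oracle}, whp for all $i\neq i'$,
\[
r_{ii'}\leq\langle p(X_i),p(X_{i'})\rangle+2n^{-\kappa}\leq\max_jp_j(X_i)+2n^{-\kappa}.
\]
If $\max_jp_j(X_i)<1/2-2n^{-\kappa}$, then detaching $i$ from any larger cluster strictly lowers the expected loss. So every such $i$ is a singleton of $\hat\cJ_n^{\mathrm B}$. By the law of large numbers, the proportion of such indices tends to $\beta$.\qed

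\end{document}
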